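\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uh}{\mathbf{h}}
\newcommand{\ur}{\mathbf{r}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\tp}{\,{}^t}
\numberwithin{equation}{section}

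\begin{document}
\baselineskip=15pt

\title[Inhomogeneous approximation at extremal numbers]
{Measures of inhomogeneous quadratic approximation for all extremal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be the golden ratio. For certain Markoff extremal numbers $\xi$ and for $R\in\bZ[T]$ of degree $3$, $4$ or $5$, Roy and Zelo proved that $|P(\xi)+R(\xi)|\gg\|P\|^{-\gamma}$ when $P$ runs through the non-zero integer polynomials of degree at most $2$. We prove such a bound, with exponent $-\gamma-\epsilon$ and polynomial dependence on $\|R\|$, for every extremal number and every degree $d\ge3$. The number $\gamma$ is optimal. The case $R=T^3$ confirms Roy's expectation about approximation by cubic algebraic integers. For the numbers of Roy and Zelo, we reduce the loss $\|P\|^\epsilon$ to a power of $\log\log\|P\|$, we show that such a loss does occur for every $R$ of degree at least $6$, and we find the optimal exponent of $\|R\|$ in degree $3$.
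\end{abstract}

\maketitle

\section{Introduction}

We write $\|\cdot\|$ for the maximum of the absolute values of the coefficients of a polynomial, a vector or a matrix. We write $H(\alpha)$ for the norm of the minimal polynomial over $\bZ$ of an algebraic number $\alpha$, and we put $\gamma=(1+\sqrt5)/2$. Suppose that $\xi\in\bR$ is not algebraic of degree at most $2$. Davenport and Schmidt \cite{DS} proved that
\begin{equation}\label{eq:DS}
 |\xi-\alpha|\ll H(\alpha)^{-\gamma-1}
\end{equation}
for infinitely many algebraic integers $\alpha$ of degree at most $3$, and Teuli\'e \cite{Te} obtained the same with units of degree $4$. Bugeaud and Laurent \cite{BL} showed that, for each $\theta\in\bR$, infinitely many $P\in\bZ[T]$ of degree at most $2$ satisfy
\begin{equation}\label{eq:BL}
 |P(\xi)+\theta|\ll\|P\|^{-\gamma}.
\end{equation}

The natural test cases for these estimates are Roy's \emph{extremal} numbers \cite{RI}. These are the numbers $\xi$ as above for which there is a $c>0$ such that the system
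\[
 |x_0|\le X,\quad |x_0\xi-x_1|\le cX^{-1/\gamma},\quad |x_0\xi^2-x_2|\le cX^{-1/\gamma}
\]
has a non-zero integer solution for every $X\ge1$. They are transcendental, and they include the Fibonacci continued fractions $[0,a,b,a,a,b,\dots]$ with $a\ne b$. In \cite{RII}, Roy proved that \eqref{eq:DS} is optimal for a special class of them. He also expressed the expectation \cite[\S3]{RII} that every extremal number satisfies $|\xi-\alpha|\gg H(\alpha)^{-\gamma-1-\epsilon}$ for the algebraic integers $\alpha$ of degree at most $3$. To our knowledge, the best bound available in this generality is his estimate $|\xi-\alpha|\gg H(\alpha)^{-\gamma-2}$ from \cite{RI}.

Zelo \cite[Chap.~4]{Ze} extended the result of \cite{RII} to degree $4$. Roy and Zelo then considered the smaller set $\cE_3^+$ of Markoff extremal numbers $\xi$ with conjugates $\xi\pm3$, whose description is recalled in Section~\ref{sec:prelim}. For $\xi\in\cE_3^+$, for $d\in\{3,4,5\}$, and for $P,R\in\bZ[T]$ with $\deg(P)\le2$ and $\deg(R)=d$, their main theorem \cite[Thm.~1.1]{RZ} gives
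\begin{equation}\label{eq:RZ}
 |P(\xi)+R(\xi)|\gg(1+\|P\|)^{-\gamma}\|R\|^{-\kappa_d},
\end{equation}
where $\kappa_3=\gamma^4$, $\kappa_4=\gamma^{11}$ and $\kappa_5=\gamma^{12}$. They also found that no such bound holds for $R=2T^6$. Our main result removes the restrictions on both $\xi$ and $d$, at the cost of an arbitrarily small change in the exponent $\gamma$.

\begin{theorem}\label{thm:main}
Let $\xi$ be any extremal number and let $\epsilon>0$.
\begin{itemize}
\item[(i)] For each $d\ge3$, there are $c,\kappa>0$, depending only on $\xi$, $d$ and $\epsilon$, such that
\[
 |P(\xi)+R(\xi)|\ge c\,(1+\|P\|)^{-\gamma-\epsilon}\|R\|^{-\kappa}
\]
for all $P,R\in\bZ[T]$ with $\deg(P)\le2$ and $\deg(R)=d$.
\item[(ii)] For each $\theta\in\bQ(\xi)$ outside $\bQ+\bQ\xi+\bQ\xi^2$, there is $c=c(\xi,\theta,\epsilon)>0$ such that $|P(\xi)+\theta|\ge c\,(1+\|P\|)^{-\gamma-\epsilon}$ for all $P\in\bZ[T]$ with $\deg(P)\le2$.
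\end{itemize}
\end{theorem}

By \eqref{eq:BL}, the number $\gamma$ cannot be decreased, for any $\xi$, $R$ or $\theta$. The following consequence confirms Roy's expectation. It also settles, at the level of exponents, the question about quartic units raised in \cite[\S1]{RZ}.

\begin{corollary}\label{cor:main}
Let $\xi$ be any extremal number and let $\epsilon>0$. There is $c=c(\xi,\epsilon)>0$ such that $|\xi-\alpha|\ge cH(\alpha)^{-\gamma-1-\epsilon}$ whenever $\alpha$ is an algebraic integer of degree at most $3$, an algebraic integer of degree $4$ and trace $0$, a unit of degree $4$, or a unit of degree $5$ and trace $0$.
\end{corollary}

For the numbers of Roy and Zelo, the loss is only doubly logarithmic, in every degree.

\begin{theorem}\label{thm:loglog}
Let $\xi\in\cE_3^+$ and $d\ge3$. There are $c,\kappa>0$, depending only on $\xi$ and $d$, such that
\[
 |P(\xi)+R(\xi)|\ge c\,(1+\|P\|)^{-\gamma}\big(\|R\|\log\log(16+\|P\|)\big)^{-\kappa}
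\]
for all $P,R\in\bZ[T]$ with $\deg(P)\le2$ and $\deg(R)=d$.
\end{theorem}

For $d\le5$, the estimate \eqref{eq:RZ} is sharper. For $d\ge6$, the shape of our bound is the correct one for each individual $R$.

\begin{theorem}\label{thm:converse}
Let $\xi\in\cE_3^+$, let $R\in\bZ[T]$ have degree $d\ge6$, and put $\eta=2^{-2-d(d+1)/2}$. Then infinitely many $P\in\bZ[T]$ of degree at most $2$ satisfy
\[
 |P(\xi)+R(\xi)|\le\|P\|^{-\gamma}(\log\log\|P\|)^{-\eta}.
\]
\end{theorem}

Thus, for $\xi\in\cE_3^+$ and $\deg(R)\ge3$, the bound $|P(\xi)+R(\xi)|\gg(1+\|P\|)^{-\gamma}$ holds if and only if $\deg(R)\le5$. Finally, in degree $3$, we replace $\kappa_3=\gamma^4$ by its best possible value $\gamma^3+\gamma=\gamma^4-1$.

\begin{theorem}\label{thm:deg3}
Let $\xi\in\cE_3^+$. For $d=3$, the estimate \eqref{eq:RZ} holds with $\kappa_3=\gamma^3+\gamma$, and with no smaller exponent.
\end{theorem}

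We do not compute the exponents $\kappa$ of Theorems \ref{thm:main} and \ref{thm:loglog}. Nor do we decide whether $\epsilon=0$ is admissible for all extremal numbers when $d\le5$.

As in \cite[\S9]{RI} and \cite{RZ}, the problem is to keep $x_{k,0}\theta$ away from the integers, where the $x_{k,0}$ are the denominators of Roy's simultaneous approximations to $\xi$ and $\xi^2$. These papers do so by multiplying by explicit integers. We replace their identities by an existence argument in a ring of sequences like that of Roy and Villani \cite{RV}, who also counted dimensions in it. Section~\ref{sec:exp} constructs multipliers of arbitrarily small growth, much as one constructs auxiliary functions in Mahler's method. Section~\ref{sec:arith} deduces that a sequence which comes too close to the integers is close to a rational function with very small denominators. Section~\ref{sec:general} excludes this for $x_{k,0}\theta$ and proves Theorem~\ref{thm:main}. The last three sections treat Theorems \ref{thm:loglog}, \ref{thm:converse} and \ref{thm:deg3} in turn.

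\section{Preliminaries}\label{sec:prelim}

We fix an extremal number $\xi$. The proof of Theorem~\ref{thm:main} uses two known facts about it.

\begin{theorem}[Roy {\cite[Prop.~3.1]{RM}}]\label{thm:Roy}
There are an unbounded sequence of symmetric integer matrices
$\ux_k=\left(\begin{smallmatrix}x_{k,0}&x_{k,1}\\x_{k,1}&x_{k,2}\end{smallmatrix}\right)$,
a non-singular integer matrix $M$ with $\tp M\ne\pm M$, and non-zero rational numbers $\rho_k$ such that, with $X_k=\|\ux_k\|$ and $D_k=\det(\ux_k)$, we have for all $k\ge1$
\begin{gather}
 X_{k+1}\asymp X_k^\gamma,\quad \|(\xi,-1)\ux_k\|\ll X_k^{-1},\quad 1\le|D_k|\ll1,\label{eq:basic}\\
 \ux_{k+2}=\rho_k\,\ux_kM_k\ux_{k+1},\label{eq:rec}
\end{gather}
where $M_k=M$ for even $k$ and $M_k=\tp M$ for odd $k$.
\end{theorem}

\begin{theorem}[Adamczewski and Bugeaud \cite{AB}; see {\cite[(1.4)]{RZ}}]\label{thm:AB}
For each $d\ge1$, there is $w>0$ such that $|G(\xi)|\gg\|G\|^{-w}$ for all non-zero $G\in\bZ[T]$ of degree at most $d$.
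\end{theorem}

We may assume that $(X_k)$ is increasing, with $\log X_k\asymp\gamma^k$. Taking determinants in \eqref{eq:rec} shows that $\rho_k$ takes finitely many values. By \cite[Thm.~2.1]{RZ}, the number $\xi$ belongs to $\cE_3^+$ exactly when one can choose
\begin{equation}\label{eq:Markoff}
 M=\begin{pmatrix}3&1\\-1&0\end{pmatrix}\et D_k=\rho_k=1\quad(k\ge1).
\end{equation}

Let $\{x\}$ denote the distance from $x\in\bR$ to $\bZ$. Since $\{x_{k,0}\xi^j\}\ll X_k^{-1}$ for $j=0,1,2$, there is a constant $c_0\ge1$ such that
\begin{equation}\label{eq:start}
 \{x_{k,0}\theta\}\le X_k|P(\xi)+\theta|+c_0\|P\|X_k^{-1}
\end{equation}
for all $k\ge1$, all $\theta\in\bR$ and all $P\in\bZ[T]$ of degree at most $2$.

\begin{notation}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and write $M_k=S+\sigma_kJ$, where $S\ne0$ is symmetric and $\sigma_k=-\sigma_{k+1}\ne0$. Put $\nu=\det(S)$ and
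\[
 \ue(T)=\begin{pmatrix}1\\T\end{pmatrix},\quad
 \mu(T)=\tp\ue(T)S\ue(T),\quad
 M_k'=\begin{pmatrix}1&\sigma_k\\-\sigma_k&\nu\end{pmatrix}.
\]
Thus $\mu$ is a non-zero polynomial of degree at most $2$. Let $g(T)$ be the matrix with columns $\ue(T)$ and $-JS\ue(T)$.
\end{notation}

Since $J^2$ and $\tp JSJS$ are the scalar matrices $-1$ and $\nu$, we have $\det(g)=\mu$ and $\tp gM_kg=\mu M_k'$. For $\alpha\in\bR$ with $\mu(\alpha)\ne0$, define symmetric matrices $\ux_k^{[\alpha]}$ by
\begin{equation}\label{eq:frame}
 \ux_k=\mu(\alpha)^{-1}g(\alpha)\,\ux_k^{[\alpha]}\tp g(\alpha).
\end{equation}
They have determinant $D_k$, they satisfy \eqref{eq:rec} with $M_k'$ in place of $M_k$, and
\begin{equation}\label{eq:conj}
 \ux_k^{[\alpha]}M_k'=g(\alpha)^{-1}\ux_kM_k\,g(\alpha).
\end{equation}
We first use this with $\alpha=\xi$. For large $k$, we write
\[
 \ux_k^{[\xi]}=\begin{pmatrix}p_k&u_k\\u_k&w_k\end{pmatrix},\quad
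 \tau_k=\frac{u_k}{p_k},\quad
 z_k=\mathrm{trace}(\ux_kM_k)=p_k+\nu w_k.
\]

\begin{lemma}\label{lem:frame}
For large $k$, we have $|p_k|\asymp X_k$, $\tau_k=O(X_k^{-2})$ and $w_k=p_k(\tau_k^2+D_kp_k^{-2})$. Moreover, with $C_k=1+\sigma_k(\tau_{k+1}-\tau_k)+\nu\tau_k\tau_{k+1}$, we have
\begin{equation}\label{eq:ptau}
 p_{k+2}=\rho_kC_kp_kp_{k+1}\et
 \tau_{k+2}-\tau_k=\frac{D_k(\nu\tau_{k+1}-\sigma_k)}{C_kp_k^2}.
\end{equation}
\end{lemma}

\begin{proof}
As $(\xi,-1)g(\xi)=(0,-\mu(\xi))$, we have $(\xi,-1)\ux_k=-(u_k,w_k)\tp g(\xi)$. So $u_k$ and $w_k$ are $O(X_k^{-1})$, and $|p_k|\asymp X_k$. The formula for $w_k$ expresses the value of the determinant. Comparing first columns in the recurrence for $\ux_{k+2}^{[\xi]}$ gives \eqref{eq:ptau}.
\end{proof}

\section{Asymptotic expansions}\label{sec:exp}

Call an infinite set $I$ of positive integers \emph{admissible} if, for each $n\in\bZ$, the triple $(D_{k+n},\rho_{k+n},\sigma_{k+n})$ is constant for all large $k\in I$. By a diagonal argument, every infinite set of positive integers has an admissible subset. We fix an admissible set $I$.

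A \emph{germ} is a real sequence $f=(f_k)$ defined for large $k\in I$, two sequences being identified if they eventually agree. We often denote a germ by its general term, the variable being $k$. Thus $D_{k+n}$, $\rho_{k+n}$ and $\sigma_{k+n}$ are rational constants. The \emph{order} of $f$ is
\[
 \omega(f)=\limsup_{k\in I}\frac{\log|f_k|}{\log X_k}.
\]
Germs of negative order are called \emph{small}. They form a vector space $\cS$. A product of $\bQ$-vector spaces of germs always means the span of the products of their elements.

For $n\in\bZ$, let $t_n$ be the germ $p_{k+n}$, so that $|t_n|\asymp X_k^{\gamma^n}$. Let $\cR_n$ be the ring of germs which, for every $A\ge1$, belong to
\[
 \cR_n^{(A)}=\bQ[t_n^{-1},t_{n+1}^{-1}]+O(|t_n|^{-A}).
\]
By the geometric series, an element of the ring $\cR_n^{(A)}$ with a non-zero limit is a unit of that ring. The same therefore holds in $\cR_n$.

\begin{lemma}\label{lem:R}
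For each $n\in\bZ$, we have $\tau_{k+n}\in\cR_n$, $t_{n+2}\in t_nt_{n+1}\cR_n^\times$ and $\cR_{n+1}\subseteq\cR_n$.
\end{lemma}

\begin{proof}
We show by induction on $A$ that $\tau_{k+m}\in\cR_n^{(A)}$ for all $m\ge n$. This is clear for $A=1$. If it holds for $A$, then each $C_{k+m}$ with $m\ge n$ is a unit of $\cR_n^{(A)}$. By \eqref{eq:ptau}, the germs $t_m^{-1}$ and $\tau_{k+m+2}-\tau_{k+m}$ then lie in the ideal of $\cR_n^{(A)}$ generated by $t_n^{-1}$ and $t_{n+1}^{-1}$. This ideal is contained in $\cR_n^{(A+1)}$. Since $\tau_{k+m}=O(|t_n|^{-A-1})$ when $m$ is large, the claim follows for $A+1$. Hence $C_{k+n}\in\cR_n^\times$. This gives the second assertion, which implies the third.
\end{proof}

So the rings $\cR_n[t_n,t_{n+1}]$ increase as $n$ decreases. Let $K$ be their union. For a $\bQ$-subspace $U$ of $\bQ(\xi)$ and for $l,m\in\bZ$, put
\[
 \cL_n(l,m;U)=t_n^lt_{n+1}^m\cR_nU.
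\]
Any finite subset of $KU$ lies in one of these spaces. Each $f\in\cL_n(l,m;U)$ has a unique asymptotic expansion
\[
 f\sim\sum_{a\le l,\ b\le m}v_{a,b}\,t_n^at_{n+1}^b\qquad(v_{a,b}\in U),
\]
because the orders $\gamma^n(a+b\gamma)$ of these monomials are distinct and only finitely many of them exceed a given bound. If the expansion is zero, then $\omega(f)=-\infty$. Otherwise $f$ is asymptotic to its leading term, and $|f_k|\asymp X_k^{\omega(f)}$.

Let $\cA$ be the $\bQ$-algebra generated by the germs $x_{k+n,j}$ with $n\in\bZ$ and $j=0,1,2$, and let $\cB$ be the subalgebra generated by the $z_{k+n}$. As \eqref{eq:rec} can be run in both directions and the determinants are constants, $\cA$ is already generated by the entries of $\ux_k$ and $\ux_{k+1}$. For $N\ge0$, put
\[
 V_N=\{G(\xi)/\mu(\xi)^N\,;\ G\in\bQ[T],\ \deg(G)\le2N\}.
\]
Then $\dim V_N=2N+1$, $V_N\subseteq V_{N+1}$ and $V_NV_{N'}=V_{N+N'}$. The union $V$ of these spaces is a ring with fraction field $\bQ(\xi)$. By \eqref{eq:frame} and Lemmas \ref{lem:frame} and \ref{lem:R},
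\begin{equation}\label{eq:gen}
 \frac{x_{k+n,j}}{t_n}\in\cR_nV_1\ \text{ has limit }\ \frac{\xi^j}{\mu(\xi)},
 \qquad
 \frac{z_{k+n}}{t_n}\in\cR_n\ \text{ has limit }1.
\end{equation}
In particular $\cB\subseteq K$ and $\cA\subseteq KV$. Each element of $\cA$ takes rational values with a common denominator, so $\cA\cap\cS=0$. Hence each non-zero $q\in\cA$ satisfies $|q_k|\asymp X_k^{\omega(q)}$ with $\omega(q)\ge0$. Thus $\cA$ is a domain, and its fraction field consists of germs.

\begin{lemma}\label{lem:monomial}
Let $n\in\bZ$, let $a,b,N\ge0$ be integers with $a+b\ge N$, and let $v\in V_N$. Then $\cA\cap\cL_n(a,b;V_N)$ contains an element in which $t_n^at_{n+1}^b$ has coefficient $v$. If $N=0$, it can be taken in $\cB$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $v=\xi^{j_1+\dots+j_N}/\mu(\xi)^N$ with $j_i\in\{0,1,2\}$. In the product $z_{k+n}^az_{k+n+1}^b$, select $N$ factors and replace the $i$-th of them, say $z_{k+m}$, by $x_{k+m,j_i}$. By \eqref{eq:gen}, the result has the required property.
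\end{proof}

The next result takes the place of the explicit congruences of \cite{RZ}.

\begin{proposition}\label{prop:finite}
For each $N\ge0$, the image of $KV_N$ modulo $\cA+\cS$ has finite dimension over $\bQ$. Moreover $K\subseteq\cB+\cS$.
\end{proposition}

\begin{proof}
We omit $V_N$ from the notation. We claim that, if $h=\max\{l,m\}\ge N$, then
\begin{equation}\label{eq:descent}
 \cL_n(l,m)\subseteq\cL_{n-1}(m,h-1)+\cA+\cS.
\end{equation}
Let $f\in\cL_n(l,m)$. Using Lemma~\ref{lem:monomial}, we remove from its expansion the finitely many terms with $a,b\ge0$ and $a+b\ge N$, proceeding by decreasing values of $a+b$. Modulo $\cS$, what remains is a finite sum of terms $vt_n^at_{n+1}^b$ with $v\in V_N$, $a\le l$ and $b\le m$, each of which has $a<0$, $b<0$ or $a+b<N$. In all three cases, $a+b\le h-1$. Since Lemma~\ref{lem:R} gives $t_n^at_{n+1}^b\in t_{n-1}^bt_n^{a+b}\cR_{n-1}$, this proves \eqref{eq:descent}.

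For $m\ge N$, two applications of \eqref{eq:descent} reduce $\cL_n(m,m)$ to $\cL_{n-2}(m-1,m-1)$. So any finite subset of $KV_N$ is contained in $\cL_n(N-1,N-1)+\cA+\cS$ for some $n$. The dimension of $\cL_n(N-1,N-1)$ modulo $\cS$ is at most $2N+1$ times the number of pairs of integers $a,b<N$ with $a+b\gamma\ge0$. This bound is independent of $n$, and the first assertion follows. For $N=0$ there are no such pairs, and only elements of $\cB$ have been subtracted.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $f_1,\dots,f_s\in K\bQ(\xi)$ and $\epsilon>0$. There is a non-zero $q\in\cA$ with $\omega(q)<\epsilon$ such that $qf_i\in\cA+\cS$ for $i=1,\dots,s$.
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1$. Choose a non-zero $v\in V$ with $vf_i\in KV$ for all $i$, and choose $A>0$ with $A\ge1+\omega(f_i)$ for all $i$. If $v\in V_r$, then $vV_N$ has codimension $2r$ in $V_{N+r}$ for every $N$. So $V=vV\oplus U$ for a finite-dimensional space $U$.

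Let $n$ be a large negative integer and put $L=\lfloor\epsilon\gamma^{-n-2}/2\rfloor$. The elements of $\cA\cap\cL_n(L,L;V)$ have order at most $L\gamma^{n+2}\le\epsilon/2$. By Lemma~\ref{lem:monomial}, this space has dimension at least
\[
 \sum_{0\le a,b\le L}\dim V_{a+b}\ge L^3\gg\gamma^{-3n}.
\]
We require that the coefficients of all monomials of order at least $-A$ belong to $vV$. This amounts to $O(\gamma^{-2n})$ linear conditions over $\bQ$. For a suitable $n$, there is thus a non-zero solution $q_0$. It has the form $q_0=vq'+q''$ with $q'\in KV$ and $\omega(q'')<-A$.

Choose $N$ such that all the $vq'f_i$ lie in the $K$-module $KV_N$. The germs $z_{k+m}$ with $\gamma^m<\epsilon/2$ have distinct orders, so they span a subspace of $\cB$ of infinite dimension. By Proposition~\ref{prop:finite}, it contains some $b\ne0$ with $bvq'f_i\in\cA+\cS$ for all $i$. As the germs $bq''f_i$ are small, we may take $q=bq_0$.
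\end{proof}

\section{Arithmetic estimates}\label{sec:arith}

We keep the admissible set $I$. We say that an element $y$ of the fraction field of $\cA$ has \emph{small denominators} if, for each $\epsilon>0$, there is a non-zero $q\in\cA$ with $\omega(q)<\epsilon$ and $qy\in\cA$. A germ $f$ is \emph{degenerate} if $f-y$ is small for some such $y$. The degenerate germs form a $\bQ$-vector space containing $\cA+\cS$. We now show that the other elements of $K\bQ(\xi)$ stay away from the integers.

\begin{proposition}\label{prop:transfer}
Let $f_1,\dots,f_s$ be sequences whose germs lie in $K\bQ(\xi)$, and let $\epsilon>0$. There are $\kappa,k_0>0$ with the following property. If $\ur=(r_1,\dots,r_s)\in\bZ^s$ is such that $f(\ur)=\sum r_if_i$ is not degenerate, then
\[
 \{f(\ur)_k\}\ge X_k^{-\epsilon}
\]
for all $k\in I$ with $k\ge k_0$ and $X_k\ge\|\ur\|^\kappa$.
\end{proposition}

\begin{proof}
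Let $\cM$ be the set of all $q$ satisfying the conclusion of Proposition~\ref{prop:mult}. It contains elements of arbitrarily small order. For $q\in\cM$ and $\ur\in\bQ^s$, let $a_q(\ur)$ be the unique element of $\cA$ for which $qf(\ur)-a_q(\ur)$ is small. Fix $q_0\in\cM$ and define linear maps $\Lambda_q\colon\bQ^s\to\cA$ by
\[
 \Lambda_q(\ur)=q_0a_q(\ur)-qa_{q_0}(\ur).
\]
If $\Lambda_q(\ur)=0$ for every $q\in\cM$, then $y=a_{q_0}(\ur)/q_0$ has small denominators and $f(\ur)-y$ is small, so $f(\ur)$ is degenerate. As $\bQ^s$ has finite dimension, the common kernel of these maps is already the common kernel of those with $q$ in some finite set $\cM_0\subseteq\cM$ containing $q_0$. From now on only finitely many fixed germs are involved, and no constant depends on $\ur$ or $k$.

Let $\ur$ and $k$ be as in the statement, and suppose that $|f(\ur)_k-m|<X_k^{-\epsilon}$ for an integer $m$. For some fixed $\beta>0$ and each $q\in\cM_0$, we have
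\[
 |q_km-a_q(\ur)_k|\ll X_k^{\omega(q)-\epsilon}+\|\ur\|X_k^{-\beta}.
\]
The left side is a rational number with bounded denominator. So it vanishes if $\kappa$ and $k_0$ are large enough. Then $\Lambda_q(\ur)_k=0$ for each $q\in\cM_0$.

On the other hand, the germ $\Lambda_q(\ur)$ is non-zero, and hence not small, for some $q\in\cM_0$. The images of the maps $\Lambda_q$ with $q\in\cM_0$ lie in a fixed space $\cL_n(l,l;V_N)$. After decreasing $\beta$, we have
\[
 \Lambda_q(\ur)=\sum v_{a,b}(\ur)\,t_n^at_{n+1}^b+O(\|\ur\|X_k^{-\beta}),
\]
where the sum runs over the finitely many monomials of non-negative order, these orders differ by at least $\beta$, and the maps $v_{a,b}\colon\bQ^s\to V_N$ are linear. By Theorem~\ref{thm:AB}, each non-zero coefficient satisfies $\|\ur\|^{-w}\ll|v_{a,b}(\ur)|\ll\|\ur\|$ for a fixed $w$. If $\kappa\ge2(w+1)/\beta$ and $k_0$ is large, the leading non-zero term therefore dominates the rest at the index $k$. Thus $\Lambda_q(\ur)_k\ne0$, a contradiction.
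\end{proof}

\section{Arbitrary extremal numbers}\label{sec:general}

In this section we prove the following statement and deduce Theorem~\ref{thm:main} from it.

\begin{proposition}\label{prop:nondeg}
Let $I$ be admissible, let $n\in\bZ$ and let $\theta\in\bQ(\xi)$. If the germ $x_{k+n,0}\theta$ is degenerate, then $\theta\in\bQ+\bQ\xi+\bQ\xi^2$.
\end{proposition}

Translating $I$ only rescales the orders, so we may assume that $n=0$. We first describe $\cA$ in new coordinates, obtained by diagonalizing $W=\ux_kM_k$. This is the classical twist parametrization of the conics on a surface of Markoff type. We write $\sigma=\sigma_k$ and $z=z_k$.

The matrix $W$ has trace $z$ and constant non-zero determinant, and
\[
 p_k^{-1}W=\mu(\xi)^{-1}\ue(\xi)\tp\ue(\xi)M_k+O(X_k^{-2}).
\]
The limit has eigenvalues $1$ and $0$, with eigenvectors $\ue(\xi)$ and $\ue(\bar\xi)$, where $\bar\xi$ is defined by $\tp\ue(\xi)M_k\ue(\bar\xi)=0$. The number $\bar\xi$ is transcendental and differs from $\xi$. So $W$ has real eigenvalues $\zeta,\bar\zeta$ and corresponding eigenvectors $\ue(\alpha),\ue(\bar\alpha)$, with
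\begin{equation}\label{eq:eigen}
 \zeta=p_k+O(X_k^{-1}),\quad \bar\zeta=\det(W)/\zeta,\quad
 \alpha=\xi+O(X_k^{-2}),\quad \bar\alpha\to\bar\xi.
\end{equation}
Since $\ux_{k+1}$ and $W\ux_{k+1}$ are both symmetric and $\zeta\ne\bar\zeta$, there are germs $Z$ and $\bar Z$ such that
\begin{equation}\label{eq:Z}
 \ux_{k+1}=Z\,\frac{\ue(\alpha)\tp\ue(\alpha)}{\mu(\alpha)}
 +\bar Z\,\frac{\ue(\bar\alpha)\tp\ue(\bar\alpha)}{\mu(\bar\alpha)}.
\end{equation}
Dividing by $p_{k+1}$ and passing to the limit gives $|Z|\asymp X_k^\gamma$. Taking determinants gives
\begin{equation}\label{eq:ZZ}
 Z\bar Z=D_{k+1}\,\mu(\alpha)\mu(\bar\alpha)(\alpha-\bar\alpha)^{-2},
 \quad\text{so}\quad |Z\bar Z|\asymp1.
\end{equation}

Let $G(T,U)$ be a non-zero element of $\bQ(T)[U,U^{-1}]$, whose highest and lowest exponents of $U$ are $h$ and $l$. As $\xi$ and $\bar\xi$ are transcendental,
\begin{equation}\label{eq:hl}
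 |G(\alpha,\zeta)|\asymp X_k^{h}\et|G(\bar\alpha,\bar\zeta)|\asymp X_k^{-l}.
\end{equation}
So $\cD=\bQ(\alpha)[\zeta,\zeta^{-1}]$ is a Laurent polynomial ring over a field, and the non-zero elements of its fraction field $F$ have integer orders. Since $\gamma$ is irrational, the non-zero terms of a Laurent polynomial in $Z$ over $F$ have distinct orders, and the largest of them is the order of the sum. In particular, $\alpha,\zeta,Z$ are algebraically independent over $\bQ$. So are $\bar\alpha,\bar\zeta,\bar Z$, for the same reason. For a non-zero $a\in F[Z,Z^{-1}]$, let $a^+$ and $a^-$ be its terms of highest and lowest degree in $Z$.

\begin{lemma}\label{lem:twist}
There is an endomorphism $\iota$ of the field $F(Z)$ which sends $(\alpha,\zeta,Z)$ to $(\bar\alpha,\bar\zeta,\bar Z)$ and maps $FZ^j$ into $FZ^{-j}$ for each $j\in\bZ$. The ring $\cA$ is contained in $F[Z,Z^{-1}]$ and is fixed pointwise by $\iota$. For each non-zero $a\in\cA$, the coefficient of $a^+$ belongs to $\cD$.
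\end{lemma}

\begin{proof}
Put $\lambda=\zeta-\bar\zeta$. By \eqref{eq:conj}, the matrix $\ux_k^{[\alpha]}M_k'$ is upper triangular with diagonal $\zeta,\bar\zeta$. The symmetry of $\ux_k^{[\alpha]}$ determines its remaining entry:
\begin{equation}\label{eq:xk}
 \ux_k^{[\alpha]}M_k'=\begin{pmatrix}\zeta&\sigma z\\0&\bar\zeta\end{pmatrix},
 \quad\text{where}\quad z=\zeta+\bar\zeta.
\end{equation}
An eigenvector for $\bar\zeta$ is $\uf=\tp(-\sigma z,\lambda)$. So $\ue(\bar\alpha)$ is proportional to $g(\alpha)\uf$, and $\bar\alpha\in F$. With \eqref{eq:ZZ}, this proves the first assertion.

By \eqref{eq:Z}, the matrix $\ux_{k+1}^{[\alpha]}$ is the sum of $\mathrm{diag}(Z,0)$ and a multiple of $\uf\tp\uf$. Its determinant is $D_{k+1}$, and so
\begin{equation}\label{eq:xk1}
 \ux_{k+1}^{[\alpha]}=\begin{pmatrix}Y_1&-\sigma zY_2\\-\sigma zY_2&\lambda Y_2\end{pmatrix},
 \quad Y_1=Z+\frac{\sigma^2z^2}{\lambda}Y_2,\quad Y_2=\frac{D_{k+1}}{\lambda Z}.
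\end{equation}
Formulas \eqref{eq:frame}, \eqref{eq:xk} and \eqref{eq:xk1} express the entries of $\ux_k$ and $\ux_{k+1}$ as rational functions of $(\alpha,\zeta,Z)$ over $\bQ$. Their derivation did not use which eigenvalue is the larger one, so they also hold with $(\bar\alpha,\bar\zeta,\bar Z)$. Thus $\iota$ fixes $\cA$. The same formulas give $\cA\subseteq\cD[Y_1,Y_2]\subseteq F[Z,Z^{-1}]$.

Write a non-zero $a\in\cA$ as $\Phi(Y_1,Y_2)$ with $\Phi\in\cD[U_1,U_2]$ of least possible total degree $m$, and let $\Phi_m$ be the homogeneous part of $\Phi$ of degree $m$. The form
\[
 \Psi=U_2(\lambda U_1-\sigma^2z^2U_2)
\]
satisfies $\Psi(Y_1,Y_2)=D_{k+1}$. It is primitive over the principal ideal domain $\cD$, because $z^2-\lambda^2=4\det(W)$ is a unit. If $\Psi$ divided $\Phi_m$ over $F$, it would do so over $\cD$ by Gauss's lemma, and we could lower $m$. Hence $\Phi_m(1,0)$ and $\Phi_m(\sigma^2z^2,\lambda)$ are not both zero. By \eqref{eq:xk1}, the exponents of $Z$ in $a$ lie between $-m$ and $m$, the coefficient of $Z^m$ is $\Phi_m(1,0)$, and that of $Z^{-m}$ is $\Phi_m(\sigma^2z^2,\lambda)$ times a non-zero element of $F$. Since $\iota(a)=a$, both are non-zero. So $a^+=\Phi_m(1,0)Z^m$.
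\end{proof}

Suppose that a non-zero $a\in F[Z,Z^{-1}]$ is fixed by $\iota$ and that the coefficient of $a^+$ lies in $\cD$. Then $a^-=\iota(a^+)$, so \eqref{eq:ZZ} and \eqref{eq:hl} give
\begin{equation}\label{eq:product}
 \omega(a^+a^-)\in\{0,1,2,\dots\},
\end{equation}
and this order is $0$ only if that coefficient is a unit of $\cD$. This applies to every non-zero $a\in\cA$.

\begin{lemma}\label{lem:smallden}
Let $y\ne0$ have small denominators. Then $y\in F[Z,Z^{-1}]$, $\iota(y)=y$, and the coefficient of $y^+$ belongs to $\cD$.
\end{lemma}

\begin{proof}
For non-zero $a\in F[Z,Z^{-1}]$, put $E(a)=2\omega(a)-\omega(a^+)-\omega(a^-)$. We have $E(ab)=E(a)+E(b)$ and $E(a)\ge0$, with equality only if $a$ has a single term. Let $q^*$ be the denominator of $y$ in lowest terms over the principal ideal domain $F[Z,Z^{-1}]$. It divides each non-zero $q\in\cA$ with $qy\in\cA$. So \eqref{eq:product} gives $E(q^*)\le E(q)\le2\omega(q)$. As $\omega(q)$ can be taken arbitrarily small, $q^*$ is a unit. Thus $y\in F[Z,Z^{-1}]$. It is fixed by $\iota$, being a quotient of elements of $\cA$.

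Now take such a $q$ with $\omega(q)<1/2$. Then $\omega(q^+q^-)<1$, so the coefficient of $q^+$ is a unit of $\cD$. The last assertion follows from $y^+=(qy)^+/q^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
We may assume that $\theta=\mu(\xi)\psi(\xi)$ with $0\ne\psi\in\bQ(T)$. By \eqref{eq:frame} and \eqref{eq:eigen}, we have $x_{k,0}\theta=\psi(\alpha)\zeta+O(X_k^{-1})$. So $y-\psi(\alpha)\zeta$ is small for some $y\ne0$ with small denominators. By Lemma~\ref{lem:smallden}, this difference is a Laurent polynomial in $Z$, and thus each of its terms is small. If $y\notin F$, then $y^+$ and $y^-$ are two of these terms, which contradicts \eqref{eq:product}. Hence $y=y^+\in\cD$.

The small germ $y-\psi(\alpha)\zeta$ now involves only negative powers of $\zeta$. Since $\iota(y)=y$ has order $1$, the lowest power is $\zeta^{-1}$, by \eqref{eq:hl}. So there is $\chi\in\bQ(T)$ such that
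\begin{equation}\label{eq:y}
 y=\psi(\alpha)\zeta+\chi(\alpha)\bar\zeta=\psi(\bar\alpha)\bar\zeta+\chi(\bar\alpha)\zeta.
\end{equation}
Put $B(T,U)=\tp\ue(T)M_k\ue(U)$. The matrix $\tp M_kW=\tp M_k\ux_kM_k$ is symmetric, and so
\[
 \zeta B(\alpha,\bar\alpha)=\bar\zeta B(\bar\alpha,\alpha).
\]
Neither value of $B$ vanishes, as their difference is $2\sigma(\bar\alpha-\alpha)\ne0$. Thus $\zeta$ is algebraic over $\bQ(\alpha,\bar\alpha)$, and so $\alpha$ and $\bar\alpha$ are algebraically independent. Eliminating $\bar\zeta/\zeta$ from \eqref{eq:y}, we obtain the identity
\[
 \psi(T)B(U,T)+\chi(T)B(T,U)=\psi(U)B(T,U)+\chi(U)B(U,T).
\]
Its right side is a polynomial of degree at most $1$ in $T$. Its left side is $\tp\ue(U)\uh(T)$, where
\[
 \uh(T)=\psi(T)M_k\ue(T)+\chi(T)\tp M_k\ue(T).
\]
Specializing $U$ at two rational points, we see that the entries of $\uh$ are polynomials of degree at most $1$. Therefore
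\[
 \det\big(\uh(T),\tp M_k\ue(T)\big)=2\sigma\mu(T)\psi(T)
\]
is a polynomial of degree at most $2$, as required.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\theta_1,\dots,\theta_s\in\bQ(\xi)$ be such that $1,\xi,\xi^2,\theta_1,\dots,\theta_s$ are linearly independent over $\bQ$, and let $\epsilon>0$. There are $c,\kappa>0$ such that
\[
 |P(\xi)+r_1\theta_1+\dots+r_s\theta_s|\ge c\,(1+\|P\|)^{-\gamma-\epsilon}\|\ur\|^{-\kappa}
\]
for all non-zero $\ur\in\bZ^s$ and all $P\in\bZ[T]$ of degree at most $2$.
\end{theorem}

\begin{proof}
Put $\theta(\ur)=\sum r_i\theta_i$ and let $0<\beta<1$. We claim that there is an integer $j\ge1$ such that $\{x_{k,0}\theta(\ur)\}\ge X_k^{-\beta}$ whenever $\ur\ne0$, $k\ge j$ and $X_k\ge\|\ur\|^j$. Otherwise, each $j$ provides a counterexample $(k_j,\ur_j)$. Choose an admissible subset $I$ of the set of these $k_j$. On $I$, the germs $x_{k,0}\theta_i$ lie in $K\bQ(\xi)$, and no non-trivial rational combination of them is degenerate, by Proposition~\ref{prop:nondeg}. For large $j$ with $k_j\in I$, this contradicts Proposition~\ref{prop:transfer}.

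Given $P$ and $\ur$, take the least $k\ge j$ with $X_k\ge\|\ur\|^j$ and $X_k^{1-\beta}\ge2c_0\|P\|$. By \eqref{eq:start} and \eqref{eq:basic},
\[
 |P(\xi)+\theta(\ur)|\ge\tfrac12X_k^{-1-\beta}
 \et X_k\ll(1+\|P\|)^{\gamma/(1-\beta)}\|\ur\|^{\gamma j}.
\]
It remains to take $\beta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Part (ii) is the case $s=1$. For (i), use the numbers $\xi^3,\dots,\xi^d$ and move the terms of $R$ of degree at most $2$ into $P$. This multiplies $1+\|P\|$ by at most $2\|R\|$.

For the corollary, let $G$ be the minimal polynomial of $\alpha$. We may assume that $|\xi-\alpha|\le1$, so that $|G(\xi)|\ll H(\alpha)|\xi-\alpha|$. In each case there is $j\in\{-1,0,1,2\}$ such that $\xi^jG(\xi)=P(\xi)+\theta$, where $P\in\bZ[T]$, $\deg(P)\le2$, $\|P\|\le H(\alpha)$, and $\theta$ is one of $\xi^3$, $\xi^4$, $\xi^3\pm\xi^{-1}$, $\xi^4\pm\xi^{-1}$. We conclude by (ii).
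\end{proof}

\section{Markoff extremal numbers}\label{sec:markoff}

From now on, we assume that $\xi\in\cE_3^+$ and that \eqref{eq:Markoff} holds. Then $\mu=3$ and $\nu=0$, and \eqref{eq:frame} becomes
\begin{equation}\label{eq:xM}
 3x_{k,0}=z_k,\quad 3x_{k,1}=z_k\xi+3u_k,\quad 3x_{k,2}=z_k\xi^2+6u_k\xi+9w_k.
\end{equation}
Let $I$ be the set of positive integers in a residue class modulo $6$. It is admissible. The shift $(\Sigma f)_k=f_{k+6}$ is a ring automorphism on germs which preserves $K$, $\cA$, $\cB$ and $\cS$. Put $\Delta=\Sigma-1$. The next lemma extends to all degrees the difference estimates of \cite[Lemma~3.1 and Cor.~7.5]{RZ}.

\begin{lemma}\label{lem:nil}
Let $d\ge1$ and $m=d(d+1)/2$. Then $\Delta^m(x_{k,0}\xi^j)\in\cA+\cS$ for $j=0,\dots,d$.
\end{lemma}

\begin{proof}
Let $\gm$ be the ideal of $\cB$ generated by the $z_{k+n}$. The recurrence $z_{k+3}=z_{k+1}z_{k+2}-z_k$ of \cite[Lemma~2.2]{RZ} gives $z_{k+6}-z_k=z_{k+4}z_{k+5}-z_{k+1}z_{k+2}$ for all $k$. Hence $\Delta z_{k+n}\in\gm^2$ for each $n$, and so $\Delta\gm^i\subseteq\gm^{i+1}$ for each $i\ge0$.

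The spaces $\cF_j=\cA+\cS+K+K\xi+\dots+K\xi^j$ are stable under $\Delta$. By Proposition~\ref{prop:finite}, we have $\cF_0=\cA+\cS$ and $\cF_j=\cB\xi^j+\cF_{j-1}$ for $j\ge1$. By \eqref{eq:xM}, for $b\in\cB$, the element $b\prod_{i=1}^j3x_{k+n_i,1}$ of $\cA$ differs from $b\,\xi^j\prod_{i=1}^jz_{k+n_i}$ by an element of $\cF_{j-1}$. So $\gm^j\xi^j\subseteq\cF_{j-1}$. Thus $\Delta^j\cF_j\subseteq\cF_{j-1}$, and $\Delta^m\cF_d\subseteq\cF_0$.
\end{proof}

As in \cite[Prop.~7.10]{RZ}, this allows us to replace the index $k$ by a much smaller one.

\begin{proposition}\label{prop:poly}
For each $d\ge3$, there are $c_1,\kappa_1\ge1$ such that
\[
 \{x_{k,0}R(\xi)\}\ge c_1^{-1}(k\|R\|)^{-\kappa_1}
\]
for all $R\in\bZ[T]$ of degree $d$ and all $k$ with $X_k\ge c_1(k\|R\|)^{\kappa_1}$.
\end{proposition}

\begin{proof}
It suffices to treat $k\in I$. By Lemma~\ref{lem:nil}, there are an integer $b\ge1$ and a number $\beta>0$ such that $\{b\Delta^m(x_{k,0}\xi^j)\}\ll X_k^{-2\beta}$ for $j=0,\dots,d$. Put $f_k=bx_{k,0}R(\xi)$ and, for $i\ge0$, put $f^{(i)}=\sum_{j<m}\binom ij\Delta^jf$. Newton's formula reads
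\[
 \Sigma^if-f^{(i)}=\sum_{h=0}^{i-m}\binom{i-1-h}{m-1}\Sigma^h\Delta^mf.
\]
It has two consequences. First,
\[
 \{f_{\ell+6i}-f^{(i)}_\ell\}\ll(i+1)^m\|R\|X_\ell^{-2\beta}\qquad(\ell\in I).
\]
Second, $\Sigma^if-f^{(i)}\in\cA+\cS$, so $f^{(i)}$ is not degenerate, by Proposition~\ref{prop:nondeg}.

Now $f^{(i)}$ is a combination of the fixed sequences $\Delta^j(x_{k,0}\xi^h)$, with $j<m$ and $h\le d$, whose coefficients are integers of size $O((i+1)^m\|R\|)$. We apply Proposition~\ref{prop:transfer} to these sequences with $\epsilon=\beta$, and combine it with the first consequence. This yields $c_2,\kappa_2\ge1$, independent of $i$ and $R$, such that
\[
 \{f_{\ell+6i}\}\ge\tfrac12X_\ell^{-\beta}
 \quad\text{whenever}\quad \ell\in I\ \text{ and }\ X_\ell\ge c_2\big((i+1)\|R\|\big)^{\kappa_2}.
\]
Let $k\in I$ satisfy $X_k\ge c_2(k\|R\|)^{\kappa_2}$, and let $\ell$ be the least element of $I$ with $X_\ell\ge c_2(k\|R\|)^{\kappa_2}$. Then $k=\ell+6i$ with $0\le i<k$, and $X_\ell\ll(k\|R\|)^{\gamma^6\kappa_2}$. Since $\{f_k\}\le b\{x_{k,0}R(\xi)\}$, the result follows.
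\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Take the least $k$ with $X_k\ge2c_0c_1(1+\|P\|)(k\|R\|)^{\kappa_1}$. By Proposition~\ref{prop:poly}, \eqref{eq:start} and \eqref{eq:basic},
\[
 |P(\xi)+R(\xi)|\gg(k\|R\|)^{-\kappa_1}X_k^{-1}
 \et X_k\ll(1+\|P\|)^\gamma(k\|R\|)^{\gamma\kappa_1}.
\]
As $\log X_k\asymp\gamma^k$, the second estimate implies that $k\ll\|R\|\log\log(16+\|P\|)$. The theorem follows with $\kappa=2\gamma^2\kappa_1$.
\end{proof}

\section{Degree at least 6}

This section proves Theorem~\ref{thm:converse}. We fix $R\in\bZ[T]$ of degree $d\ge6$, and we put $m=d(d+1)/2$ and $\eta=2^{-m-2}$. By \cite[Cor.~7.5 and Thm.~7.7]{RZ}, there is an irrational number $\delta$ such that
\begin{equation}\label{eq:delta}
 (x_{k+6,0}-x_{k,0})\xi^6\equiv\delta+O(X_k^{-1})\mod\bZ
\end{equation}
for all $k$ divisible by $6$. We carry this information to $R$ by means of the translation $\xi\mapsto\xi+1$.

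\begin{lemma}\label{lem:nonconst}
Let $L$ be a positive multiple of $6$, and let $I$ be the set of positive multiples of $L$. Then the germ $\{(x_{k+L,0}-x_{k,0})R(\xi)\}$ is not small.
\end{lemma}

\begin{proof}
For $G\in\bQ[T]$, put $f(G)=(x_{k+L,0}-x_{k,0})G(\xi)$. Let $U$ be the vector space of those $G$ for which $f(G)$ is degenerate. If the lemma fails, then $R\in U$ by Proposition~\ref{prop:transfer}.

We claim that $U$ is stable under $G(T)\mapsto G(T+1)$. For $h_0,\dots,h_r\in K$, both $\sum h_j\xi^j$ and $\sum h_j(\xi+1)^j$ have order $\max\omega(h_j)$, since $\xi$ is transcendental. In view of \eqref{eq:xM}, the order of a polynomial expression over $\bQ$ in $\xi$ and the $x_{k+n,j}$ is therefore unchanged under the substitution
\[
 \xi\mapsto\xi+1,\quad
 (x_{i,0},x_{i,1},x_{i,2})\mapsto(x_{i,0},\,x_{i,1}+x_{i,0},\,x_{i,2}+2x_{i,1}+x_{i,0}).
\]
As $\cA\cap\cS=0$, this substitution induces an automorphism $a\mapsto a^*$ of $\cA$ which preserves orders. If $y=a/q$ has small denominators, then so does $a^*/q^*$. If moreover $f(G)-y$ is small, that is if $\omega(qf(G)-a)<\omega(q)$, then $f(G(T+1))-a^*/q^*$ is small too. This proves the claim.

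Taking successive differences of $R$, we see that $U$ contains all polynomials of degree at most $d$. In particular $f(T^6)-y$ is small for some $y$ with small denominators. By \eqref{eq:delta}, there are then $\beta>0$ and rational numbers $r_k\equiv y_k\bmod\bZ$ with $|L\delta/6-r_k|\ll X_k^{-\beta}$ for large $k\in I$. For every $\epsilon>0$, the denominator of $r_k$ is $O(X_k^\epsilon)$. Taking $\epsilon<\beta/(1+\gamma^L)$, we get $r_{k+L}=r_k$ for all large $k\in I$. So $\delta$ is rational, a contradiction.
\end{proof}

Below and in the next section, we use the following property of continued fractions. If $q$ is the denominator of a convergent of an irrational number $\beta$, then
\begin{equation}\label{eq:cf}
 \{r\beta\}>1/(2q)\quad\text{for all integers $r$ with $0<|r|<q$.}
\end{equation}

\begin{proposition}\label{prop:weyl}
We have $\{x_{k,0}R(\xi)\}\ll k^{-\eta}$ for infinitely many $k$.
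\end{proposition}

\begin{proof}
Consider $f_k=x_{k,0}R(\xi)$ on the multiples of $6$. The operator $\Delta$ maps $\cS$ onto itself, since a small germ $e$ is the image of the small germ $-\sum_{h\ge0}e_{k+6h}$. So Lemma~\ref{lem:nil} provides $\tilde f\in f+\cS$ with $\Delta^m\tilde f\in\cA$. By \eqref{eq:rec}, the sequence $(\ux_k)$ is eventually periodic modulo any positive integer. Hence $\Delta^m\tilde f$ is eventually periodic modulo $\bZ$, with some period $L$ divisible by $6$. As $\Delta$ divides $\Sigma^{L/6}-1$ in $\bZ[\Sigma]$, the germ $(\Sigma^{L/6}-1)^{m+1}\tilde f$ takes integer values. So there are $G\in\bR[T]$ of degree $j\le m$ and $c>0$ such that
\[
 f_{Li}\equiv G(i)+O(X_{Li}^{-c})\mod\bZ.
\]
Replace $L$ by a multiple of itself so that the rational coefficients of the non-constant terms of $G$ become integers, and discard those terms. By Lemma~\ref{lem:nonconst}, the new polynomial $G$ is not constant. We may therefore assume that $j\ge1$ and that the leading coefficient $\beta$ of $G$ is irrational.

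Let $q$ be a large denominator of a convergent of $\beta$, put $N=q^2$, and let $1\le h\le N^{1/4}$ be an integer. By Dirichlet's theorem, there are coprime integers $p',q'$ with $1\le q'\le2q$ and $|q'h\beta-p'|\le1/(2q)$. By \eqref{eq:cf} we have $hq'\ge q$, so $N^{1/4}\le q'\le2N^{1/2}$. For each $\epsilon>0$, Weyl's inequality \cite[Lemma~2.4]{Va} gives
\[
 \Big|\sum_{N<n\le2N}e^{2\pi ihG(n)}\Big|
 \ll N^{1+\epsilon}\Big(\frac1{q'}+\frac1N+\frac{q'}{N^j}\Big)^{2^{1-j}}
 \ll N^{1+\epsilon-2\eta}.
\]
(For $j=1$, the sum is directly at most $q$, by \eqref{eq:cf}.) By the Erd\H{o}s--Tur\'an inequality \cite[Ch.~2, Thm.~2.5]{KN}, the discrepancy modulo $1$ of these $N$ values of $G$ is $O(N^{-1/4}+N^{\epsilon-2\eta}\log N)$. This is $o(N^{-\eta})$ when $\epsilon<\eta$. So $\{G(n)\}\le N^{-\eta}$ for some $n$ with $N<n\le2N$, and we take $k=Ln$.
\end{proof}

It remains to construct polynomials. Part (ii) of the next lemma is the construction of \cite[Prop.~7.11]{RZ}, and part (i) avoids its factor $2$.

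\begin{lemma}\label{lem:P}
Let $\theta\in\bR$ and $k\ge3$, and put $H=\{x_{k,0}\theta\}X_k+X_{k-1}$. There are $P_1,P_2\in\bZ[T]$ of degree at most $2$ such that
\begin{itemize}
\item[(i)] $\|P_1+\theta\|\ll H$ and $|P_1(\xi)+\theta|\ll X_{k+1}^{-1}$,
\item[(ii)] $\|P_2+2\theta\|\ll H$ and $|P_2(\xi)+2\theta|\ll\{x_{k+1,0}\theta\}X_{k+1}^{-1}+X_{k+2}^{-1}$,
\end{itemize}
with implied constants depending only on $\xi$.
\end{lemma}

\begin{proof}
View $\ux_k$ as the point $(x_{k,0},x_{k,1},x_{k,2})$, and put $Q_k(T)=\det((1,T,T^2),\ux_k,\ux_{k+1})$. By \cite[Lemma~4.1]{RZ}, we have $\|Q_k\|\ll X_{k-1}$ and $|Q_k(\xi)|\ll X_{k+2}^{-1}$, the polynomials $Q_{k-1},Q_k,Q_{k+1}$ are linearly independent, and
\[
 x_{k-1,0}Q_k-x_{k,0}Q_{k+1}+x_{k+1,0}Q_{k-1}=\det(\ux_{k-1},\ux_k,\ux_{k+1})=\pm2.
\]
To get $P_2$, multiply the left side by $\mp\theta$ and replace each $x_{i,0}\theta$ by a nearest integer.

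For (i), let $\varphi$ be the linear form on real polynomials of degree at most $2$ with $\varphi(T^j)=x_{k,j}$. Then $\varphi(Q_{k-1})=\varphi(Q_k)=0$ and $\varphi(Q_{k+1})=\pm2$. As $D_k=1$, the $x_{k,j}$ are coprime. So there is an integer polynomial $P_1$ with $|\varphi(P_1+\theta)|=\{x_{k,0}\theta\}$. In the basis $Q_{k-1},Q_k,Q_{k+1}$, the last coordinate of $P_1+\theta$ is $\pm\{x_{k,0}\theta\}/2$. Adding integer multiples of $Q_{k-1}$ and $Q_k$ to $P_1$, we bring the other two into $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Apply Lemma~\ref{lem:P}\,(i) to $\theta=R(\xi)$ and to the indices $k$ of Proposition~\ref{prop:weyl}. We obtain polynomials $P$ with $\|P\|\ll k^{-\eta}X_k$ and $0<|P(\xi)+R(\xi)|\ll X_k^{-\gamma}$. In particular $\|P\|\to\infty$, and
\[
 |P(\xi)+R(\xi)|\ll\|P\|^{-\gamma}k^{-\gamma\eta}.
\]
Since $k\gg\log\log\|P\|$ and $\gamma>1$, the theorem follows.
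\end{proof}

\section{Degree 3}

We end with the proof of Theorem~\ref{thm:deg3}. The gain over \cite{RZ} comes from treating two consecutive indices together. By \cite[Props.~3.2 and 4.3]{RZ}, there are irrational numbers $\delta_k$, depending only on $k$ modulo $3$, with $|\delta_k-\{x_{k,0}\xi^3\}|\ll X_k^{-1}$ and with the following properties. For each large $j\not\equiv k\bmod3$, one of $|x_{j,0}|$ and $|x_{j,0}|/2$ is the denominator of a convergent of $\delta_k$, and
\begin{equation}\label{eq:conv}
 \{x_{j,0}\delta_k\}\asymp
 \begin{cases}X_{j+1}^{-1}&\text{if $j\equiv k+1\bmod3$,}\\
 X_{j+2}^{-1}&\text{if $j\equiv k+2\bmod3$.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:pair}
For all integers $r\ne0$ and $k\ge1$, we have $\{r\delta_k\}^\gamma\{r\delta_{k+1}\}\gg|r|^{-\gamma^3-\gamma}$.
\end{lemma}

\begin{proof}
The sequence $|x_{j,0}|\asymp X_j$ is eventually increasing. Let $j$ be the least index, beyond a fixed large bound, with $|x_{j,0}|>2|r|$. Then $X_j\ll|r|^\gamma$. By \eqref{eq:cf}, we have $\{r\delta_\ell\}\gg X_j^{-1}\gg|r|^{-\gamma}$ if $\ell\not\equiv j\bmod3$, and $\{r\delta_\ell\}\gg X_{j+1}^{-1}\gg|r|^{-\gamma^2}$ otherwise. At most one of $k$ and $k+1$ is congruent to $j$. As $2\gamma^2<\gamma^3+\gamma$, the result follows.
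\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg3}]
By \cite[Thm.~1.5]{RZ}, each cubic $G\in\bZ[T]$ satisfies $|G(\xi)|\gg\|G\|^{-\gamma^3}$. This settles the case $\|P\|\le\|R\|$. Suppose that $\|P\|>\|R\|$, let $r$ be the leading coefficient of $R$, and put $\epsilon_k=\{r\delta_k\}$. Applying \eqref{eq:start} to $\theta=r\xi^3$ and $P+R-rT^3$, we find a constant $c\ge X_1$ such that
\[
 \epsilon_k\le X_k|P(\xi)+R(\xi)|+c\|P\|X_k^{-1}\qquad(k\ge1).
\]
Take the least $k$ with $\epsilon_kX_k\ge2c\|P\|$. Then $k\ge2$ and $X_k\ll(\|P\|/\epsilon_{k-1})^\gamma$. By Lemma~\ref{lem:pair},
\[
 |P(\xi)+R(\xi)|\ge\frac{\epsilon_k}{2X_k}
 \gg\epsilon_{k-1}^\gamma\epsilon_k\|P\|^{-\gamma}
 \gg\|P\|^{-\gamma}\|R\|^{-\gamma^3-\gamma}.
\]

For optimality, fix a large $j$ and put $\theta=x_{j,0}\xi^3$ and $R=2x_{j,0}T^3$. Let $k\equiv j+1\bmod3$ be large in terms of $j$. By \eqref{eq:conv}, we have $\{x_{k,0}\theta\}\ll X_{j+2}^{-1}$ and $\{x_{k+1,0}\theta\}\ll X_{j+1}^{-1}$. So Lemma~\ref{lem:P}\,(ii) gives $P$ with $1+\|P\|\ll X_k/X_{j+2}$ and $|P(\xi)+R(\xi)|\ll(X_{j+1}X_{k+1})^{-1}$. Hence
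\[
 (1+\|P\|)^\gamma\,|P(\xi)+R(\xi)|\ll X_{j+2}^{-\gamma}X_{j+1}^{-1}\asymp\|R\|^{-\gamma^3-\gamma},
\]
with constants independent of $j$. As $\|R\|\to\infty$ with $j$, no smaller exponent is possible.
\end{proof}

\end{document}
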